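\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\title[The maximal hard-core model at high activity]{The maximal hard-core model at high activity:\\ thresholds in the plane and in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal hard-core model gives weight $\lambda^{|I|}$ to each maximal independent set $I$ of a lattice. Wang, Barg and Kashyap proved that on $\Z^2$ it has more than one Gibbs measure when $\lambda>6.3506$. We extend this range to $\lambda\ge 6.23$. The gain comes from new deletion inequalities for the partition function, which show that a contour is less likely than the Peierls estimate suggests.

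We also locate the onset of checkerboard order on $\Z^d$ as $d\to\infty$. Even and odd phases coexist for $\lambda\ge 2+O(d^{-1/2}\log^{3/2}d)$. The constant $2$ is optimal for this type of order: for fixed $1<\lambda<2$, every Gibbs measure occupies a fraction $1/4+o(1)$ of each of the two sublattices.
\end{abstract}

\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

In a recoverable system, the bit stored at a site of a graph can be computed from the bits at the adjacent sites. The notion comes from coding for distributed storage; see \cite{WBK} for the background. We consider the system $\cX$ on $\Z^d$, $d\ge2$, defined by the rule
\begin{equation}\label{eq:rule}
\omega_v=1\iff \omega_u=0\ \text{ for all }u\sim v .
\end{equation}
A configuration obeys \eqref{eq:rule} exactly when its support is a maximal independent set (MIS), and we identify it with this set. The two densest periodic members of $\cX$ are the checkerboards: the set $\cE$ of even vertices and the set $\cO$ of odd vertices.

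\subsection{The statistical model arising from $\cX$}

The \emph{maximal hard-core model} with activity $\lambda>0$ weights an MIS by $\lambda$ to the power of its size. Its Gibbs measures on $\Z^2$ were first studied by Wang, Barg and Kashyap \cite{WBK}, who proved phase coexistence for sufficiently small $\lambda$ and for all $\lambda>6.3506$ \cite[Theorem 5.1]{WBK}. The second result combines Dobrushin's shift argument \cite{Dob} with a count of contours due to Blanca, Chen, Galvin, Randall and Tetali \cite{BCGRT}. The number $6.3506$ is the upper bound of \cite{BCGRT} on the exponential growth rate of the number of contours.

Later work treats the triangular lattice \cite{BKW,MSS} and general periodic graphs \cite{BHW}. In particular, Barg, He and Wang \cite{BHW} use Pirogov--Sinai theory to obtain coexistence on $\Z^d$ at sufficiently high activity. They point out that the resulting numerical estimates are poor, and leave their improvement open. To our knowledge, $6.3506$ has remained the best threshold for $\Z^2$.

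\subsection{Overview of the paper and summary of results}

Section~\ref{sec:prelim} introduces contours and the shift operation in all dimensions. In Section~\ref{sec:plane} we prove phase coexistence on $\Z^2$ for all $\lambda\ge6.23$ (Theorem~\ref{thm:plane}). We use the same bound on the number of contours as \cite{WBK}, but a better bound on their probabilities. Erasing a contour leaves a band of sites that must be vacant, and we show that each of these sites has a definite cost. The only computer-assisted input is the bound of \cite{BCGRT}.

Section~\ref{sec:high} concerns general $d$. We prove that the even and odd phases coexist for
\[
\lambda\ge 2^{\,1+Cd^{-1/2}\log^{3/2}d},
\]
where $C$ is an absolute constant (Theorem~\ref{thm:above}). This follows quickly from the shift operation and an enumeration theorem of Feldheim and Spinka \cite{FS}. We then show that for fixed $\lambda<2$ and large $d$ no Gibbs measure is close to a checkerboard (Theorem~\ref{thm:below}). Thus checkerboard order sets in at $\lambda=2+o(1)$.

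We do not determine the exact threshold in the plane, and we do not settle the question of uniqueness at $\lambda=1$ raised in \cite{WBK}.

\section{Preliminaries}\label{sec:prelim}

Let $U_n=\{-n,\dots,n\}^d$. We write $N(v)$ for the set of neighbors of $v$, put $N[v]=N(v)\cup\{v\}$, and let $N(S)=\bigcup_{v\in S}N(v)$. The set of edges with exactly one endpoint in $W$ is $\partial W$. Distances and diameters refer to the $\ell_\infty$ norm unless stated otherwise.

\subsection{Gibbs measures}

For a finite $\Lambda\subset\Z^d$ and $J\in\cX$, let $\mu_\Lambda(\cdot\mid J)$ be the distribution on $\{I\in\cX: I\setminus\Lambda=J\setminus\Lambda\}$ proportional to $\lambda^{|I\cap\Lambda|}$. A probability measure $\mu$ on $\cX$ is a \emph{Gibbs measure} if $\mu=\int\mu_\Lambda(\cdot\mid J)\,\mu(dJ)$ for all finite $\Lambda$. The constraints have finite range, so every weak subsequential limit of measures $\mu_{U_n}(\cdot\mid J_n)$ is a Gibbs measure. Put $\mu_n^e=\mu_{U_n}(\cdot\mid\cE)$ and $\mu_n^o=\mu_{U_n}(\cdot\mid\cO)$.

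For a finite graph $G$ let $Z(G)=\sum_I\lambda^{|I|}$, where $I$ runs over the MISs of $G$, and let $Z(\emptyset)=1$. Let $\Lambda_n\supset U_{n-1}$ be the graph induced by the vertices of $U_n$ that have no neighbor in $\cE\setminus U_n$. Under $\mu_n^e$, the set $I\cap U_n$ ranges over all MISs of $\Lambda_n$, with probabilities $\lambda^{|I\cap U_n|}/Z(\Lambda_n)$.

\subsection{The contour}

\begin{definition}
A \emph{contour} is a finite set $W\subset\Z^d$ with $|W|\ge2$ such that $W$ and $W^c$ are connected and all vertices of $W$ with a neighbor in $W^c$ have the same parity. We call $W$ even or odd according to this parity. We put $t(W)=|\partial W|/2d$, and denote by $\cA_W$ the set of $I\in\cX$ that contain no endpoint of an edge of $\partial W$.
\end{definition}

By connectivity, no vertex has all its edges in $\partial W$.

Given $I\in\cX$, let $\Phi^e=(I\cap\cE)\cup(\cO\setminus I)$ be the set on which $I$ agrees with $\cE$, and let $\Phi^o$ be its complement. The connected components of $\Phi^e$ and $\Phi^o$ are the \emph{even} and \emph{odd clusters} of $I$. If an edge joins $\Phi^o$ to $\Phi^e$, then both endpoints are vacant and the one in $\Phi^o$ is even, since otherwise both would be occupied.

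\begin{lemma}\label{lem:extract}
Let $I\in\cX$ and let $A$ be a finite connected set such that every edge of $\partial A$ leads from $A\cap\Phi^o$ to $\Phi^e$. Let $B$ be a component of $A^c$. Exactly one of $B,B^c$ is finite, and it is a contour $W$ with $\partial W\subset\partial A$ and $I\in\cA_W$.
\end{lemma}

\begin{proof}
Every component of $A^c$ is adjacent to $A$, so $B^c$ is connected and $\partial B\subset\partial A$. Since $d\ge2$, either $B$ or $B^c$ is finite. The parity and vacancy conditions follow from the observation before the lemma. Finally, $|W|\ge2$ because a vacant vertex has an occupied neighbor.
\end{proof}

\subsection{The shift operation}

Let $W$ be a contour and $s$ a unit coordinate vector. Put $K=W\setminus(W+s)$, and for $I\in\cA_W$ define
\[
\theta(I)=(I\setminus W)\cup\big((I\cap W)+s\big)\cup K .
\]
This is the map of \cite{Dob,GK,BCGRT}. That it preserves maximality was shown for $d=2$ in \cite{WBK}.

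\begin{lemma}\label{lem:shift}
The set $K$ consists of $t(W)$ vertices, all of the parity of $W$. The map $\theta$ is an injection from $\cA_W$ to $\cX$, and
\begin{equation}\label{eq:peierls}
\mu_n^e(\cA_W)\le\lambda^{-t(W)}\mu_n^e\big(\theta(\cA_W)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $W$ is even; the other case is symmetric. Odd vertices of $W$ have all their neighbors in $W$. Counting edges gives $t(W)=|W\cap\cE|-|W\cap\cO|$. Also $K=(W\cap\cE)\setminus((W\cap\cO)+s)$, so $|K|=t(W)$.

Let $I\in\cA_W$. Then $I\cap W$ has no neighbors in $W^c$, and $I\setminus W$ has none in $W$. In particular $(I\cap W)+s\subset W\setminus K$. Hence $\theta$ is injective, changes nothing outside $W$, and adds $t(W)$ occupied vertices.

Each of the three parts of $\theta(I)$ is independent, and the first is not adjacent to the other two. If $v\in K$ were adjacent to $w+s$ with $w\in I\cap W$, then $v-s\in W^c$ would be adjacent to $w$, which is impossible. So $\theta(I)$ is independent. It is maximal because $I\setminus W$ dominates $W^c$, the set $(I\cap W)+s$ dominates $W+s$, and all remaining vertices lie in $K$.

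If $\mu_n^e(\cA_W)>0$, the even endpoints of the edges of $\partial W$ lie in $U_n$, and therefore $W\subset U_n$. So $\theta$ preserves the boundary condition, and \eqref{eq:peierls} follows.
\end{proof}

Every line parallel to $s$ that meets $W$ also meets $K$. Since $s$ is arbitrary and $W$ contains some $N[v]$, we obtain
\begin{equation}\label{eq:tlower}
t(W)\ge\operatorname{diam}W,\qquad t(W)\ge 2d-1 .
\end{equation}

\section{Phase coexistence at high activity in the plane}\label{sec:plane}

Throughout this section $d=2$.

\begin{theorem}\label{thm:plane}
The maximal hard-core model on $\Z^2$ has more than one Gibbs measure for every $\lambda\ge6.23$.
\end{theorem}

Here is the plan. The usual Peierls argument bounds the last factor in \eqref{eq:peierls} by $1$. We show instead that all configurations in $\theta(\cA_W)$ avoid a set $P(W)$, and that avoiding it has probability exponentially small in $|P(W)|$. The set $P(W)$ can be small when the contour is crumpled, but a coding argument shows that contours with $|P(W)|<3.28\,t(W)$ are too few to matter.

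\subsection{The cost of vacant sites}

For a vertex $v$ of a finite graph $G$ put
\[
R(G,v)=\frac{Z(G)}{Z(G-v)},\qquad\text{and let}\qquad f(x)=\frac{(\lambda-1)x}{x+\lambda-2}.
\]
The following inequalities take the place of the deletion recurrence of the ordinary hard-core model.

\begin{lemma}\label{lem:deletion}
Let $\lambda\ge3$. Then:
\begin{enumerate}
\item[(a)] $R(G,v)\ge1$;
\item[(b)] $R(G,v)\le\lambda/f(x)\le\lambda$, where $x=Z(G-v)/Z(G-N[v])$;
\item[(c)] if $w$ is a neighbor of $v$ and $H=G-(N[v]\setminus\{w\})$, then $R(G,v)\ge1+Z(H)/Z(G-v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Z_0=Z(G-v)$ and $Z_1=Z(G-N[v])$. Let $D=D(G,v)$ be the total weight of the MISs of $G-v$ that contain a neighbor of $v$. Splitting according to whether $v$ is occupied gives the standard identity (cf.\ \cite{Dod})
\begin{equation}\label{eq:split}
Z(G)=\lambda Z_1+D .
\end{equation}
The MISs of $G-v$ that avoid $N(v)$ have total weight $Z_0-D$, and each of them is an MIS of $G-N[v]$. Any other MIS of $G-N[v]$ extends to an MIS of $G-v$ by adding at least one vertex of $N(v)$, and it is recovered from the extension by deleting $N(v)$. Therefore
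\begin{equation}\label{eq:sandwich}
Z_0-D\le Z_1\le Z_0-D+D/\lambda .
\end{equation}
The left inequality and \eqref{eq:split} give (a). The right inequality says that $D\le\lambda(Z_0-Z_1)/(\lambda-1)$, and substituting this in \eqref{eq:split} gives $R(G,v)\le\lambda/f(x)$. By (a) we have $x\ge1$, so $f(x)\ge1$. This proves (b).

The right inequality in \eqref{eq:sandwich} also gives
\begin{equation}\label{eq:upper}
Z(G)\le\lambda Z_0-(\lambda-2)D\le\lambda Z(G-v)-D(G,v).
\end{equation}
For (c), note that $H-w=G-N[v]$. An MIS of $G-v$ that avoids $N(v)$ contains a neighbor of $w$, so $Z_0-D\le D(H,w)$. By \eqref{eq:split}, and by \eqref{eq:upper} applied to $(H,w)$,
\[
Z(G)-Z_0=\lambda Z_1-(Z_0-D)\ge\lambda Z(H-w)-D(H,w)\ge Z(H).\qedhere
\]
\end{proof}

Parts (b) and (c) already show that a vertex of degree four has $R\ge1+\lambda^{-3}$. Iterating them improves the constant.

\begin{lemma}\label{lem:vacant}
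Let $6.23\le\lambda\le6.3506$, and let $P\subset U_{n-6}$ consist of vertices of one parity. Then
\[
\mu_n^e(I\cap P=\emptyset)\le(1+1.42\lambda^{-3})^{-|P|}.
\]
\end{lemma}

The proof is in Appendix~\ref{app}.

\subsection{The vacant band around a contour}

Fix a contour $W$ and put $t=t(W)$. As $W$ and $W^c$ are connected, the edges dual to $\partial W$ form a simple cycle. It passes through $4t$ faces of $\Z^2$, each containing two edges of $\partial W$. These two edges are not opposite sides of the face, for otherwise two adjacent vertices of $W$ would both have neighbors in $W^c$. We call their common endpoint the \emph{pivot} of the face and the diagonally opposite corner its \emph{witness}. The pivot lies on one side of the contour, and the other three corners lie on the other side.

A \emph{run} is a maximal sequence of consecutive faces with the same pivot. Runs have length $1$ or $2$, since no vertex has all four edges in $\partial W$. Call a vertex \emph{$W$-vacant} if it belongs to no $I\in\cA_W$.

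\begin{lemma}\label{lem:witness}
The witness of a face has at least three $W$-vacant neighbors. It has four unless the face belongs to a run of length $2$ and is next to a run of length $1$.
\end{lemma}

\begin{proof}
Choose coordinates so that the pivot is $p=(0,0)$ and the witness is $(1,1)$. The vertices $p$, $q=(1,0)$ and $q'=(0,1)$ are $W$-vacant. The other neighbors of the witness are $(2,1)$ and $(1,2)$.

Suppose that $(2,1)\in I$ for some $I\in\cA_W$. Then $(1,1)$ and $(2,0)$ are vacant, so maximality at $q$ forces $(1,-1)\in I$. Then $(0,-1)$ is vacant, and maximality at $p$ forces $(-1,0)\in I$. Then $(-1,1)$ is vacant, and maximality at $q'$ forces $(0,2)\in I$.

An occupied corner of a face of the cycle must be its witness. Hence the face across $pq$ has pivot $p$, the face across $pq'$ has pivot $q'$, and the face after that one has pivot $(-1,1)$. So our face forms a run of length $2$ with the face across $pq$, and the face across $pq'$ is a run of length $1$.

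If $(1,2)$ can be occupied, the same holds with $q$ and $q'$ interchanged. The two conclusions are incompatible properties of $W$, and the lemma follows.
\end{proof}

Choose a direction and a starting run for $W$. Let $r_1,\dots,r_k$ be the lengths of the successive runs, with indices taken modulo $k$, so that $\sum r_i=4t$. Let $F_i$ be the face that follows the first face of run $i$. It is the second face of run $i$ if $r_i=2$, and the first face of run $i+1$ if $r_i=1$. Put
\[
\sigma_i=\sigma(r_i,r_{i+1}),\qquad\text{where }\ \sigma(r,r')=\begin{cases}1,& r=r',\\ 3/4,& r\ne r'.\end{cases}
\]
By Lemma~\ref{lem:witness}, the witness of $F_i$ has at least $4\sigma_i$ neighbors that are $W$-vacant.

The \emph{far corners} of a face are the two corners not on the edge through which the cycle enters it. Both lie on the side of the contour opposite to the pivot, and one of them is the witness. Call run $i$ \emph{free} if neither far corner of $F_i$ is the witness of a face visited earlier, up to and including the first face of run $i$. Two facts follow.
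\begin{itemize}
\item The witnesses of the faces $F_i$ with $i$ free are distinct.
\item If run $i$ is not free, then the earlier part of the cycle determines the side of a far corner of $F_i$. It therefore determines the pivot of $F_i$, and hence $r_i$.
\end{itemize}
Define
\[
m(W)=t+\sum_{i\text{ free}}\sigma_i .
\]

\begin{lemma}\label{lem:band}
There is a set $P(W)$ of at least $m(W)$ vertices of one parity, each within distance $3$ of an endpoint of an edge of $\partial W$, such that $\theta(I)\cap P(W)=\emptyset$ for all $I\in\cA_W$.
\end{lemma}

\begin{proof}
Suppose $W$ is even. A witness has the parity of its pivot and lies on the other side. So a witness is either an even vertex of $W^c$ or an odd vertex of $W$, and in both cases its neighbors lie on its own side. For a witness $c$ put $\hat c=c$ if $c\in W^c$, and $\hat c=c+s$ if $c\in W$. The vertices $\hat c$ are even, lie outside $K$, and are distinct for distinct $c$.

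Let $q$ be a $W$-vacant neighbor of $c$, and let $I\in\cA_W$. If $c\in W^c$, then $q\notin\theta(I)$. If $c\in W$, then $q+s\notin\theta(I)$. Indeed, $q+s$ is not in $K$ because it is odd, it is not in $(I\cap W)+s$ because $q\notin I$, and it is not in $I\setminus W$ because it is adjacent to $q\in W$.

Let $P(W)$ consist of the neighbors of the vertices $\hat c$ obtained in this way, together with $N(K)$. It is a set of odd vertices disjoint from every $\theta(I)$. Counting the edges at $P(W)$ by their even endpoints gives $4|P(W)|\ge4|K|+\sum_{i\text{ free}}4\sigma_i=4m(W)$.
\end{proof}

\subsection{Counting contours}

A \emph{taxi walk} is a self-avoiding directed walk on the Manhattan lattice that never turns at two consecutive vertices. By \cite[Theorem 2.2]{BCGRT}, the number of taxi walks of length $\ell$ from a given vertex is $\mu_{\rm taxi}^{\ell+o(\ell)}$, where $\mu_{\rm taxi}^4<6.3506$.

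\begin{lemma}\label{lem:count}
Fix $v\in\Z^2$ and put $b=1.151$. Among the contours $W\ni v$ with $t(W)=t$,
\begin{enumerate}
\item[(a)] there are $O(t^2\,6.3506^t)$ in total;
\item[(b)] there are $O(t^2\,b^{4m})$ with $m(W)\le m$.
\end{enumerate}
The implied constants are absolute.
\end{lemma}

\begin{proof}
The \emph{initial data} of $W$ are its parity, the first face of run $1$ together with its entering edge and its pivot, and the length $r_0=r_k$. By \eqref{eq:tlower} there are $O(t^2)$ possibilities. Fix one of them.

Part (a) is the argument of \cite{BCGRT}. Join the midpoints of every two perpendicular edges of $\Z^2$ that share a vertex. Direct the segment so that this vertex is on its left if it is even, and on its right if it is odd. The result is a Manhattan lattice, and the midpoints of $\partial W$ form a simple directed cycle in it. This cycle turns exactly between consecutive faces with the same pivot, so it never turns twice in a row. Deleting one step leaves a taxi walk that determines $W$.

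For (b), put $\pi(r,r')=b^{-4\sigma(r,r')-r'}$. Then
\[
\pi(1,1)+\pi(1,2)=2b^{-5}<1,\qquad \pi(2,1)+\pi(2,2)=b^{-4}+b^{-6}<1 .
\]
Generate $r_1,r_2,\dots$ in order until their sum reaches $4t$. Whether run $i$ is free is determined by the earlier choices. If it is not free, take the forced value of $r_i$. If it is free, choose $r_i$ with probability $\pi(r_{i-1},r_i)$, and abort with the remaining probability. Distinct contours are distinct outcomes, and $W$ has probability $b^{-E}$, where
\[
E=\sum_{i\text{ free}}(4\sigma_{i-1}+r_i).
\]
We claim that $E\le4m(W)$. If all runs are free, equality holds. Otherwise consider a maximal cyclic interval $[i,j]$ of free runs. Replacing $\sigma_{l-1}$ by $\sigma_l$ on this interval lowers the sum by $4\sigma_{i-1}-4\sigma_j\le1\le r_{i-1}$, and run $i-1$ is not free. Hence
\[
E\le4\sum_{i\text{ free}}\sigma_i+\sum_{i=1}^k r_i=4m(W).
\]
So each contour with $m(W)\le m$ has probability at least $b^{-4m}$, and (b) follows.
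\end{proof}

Lemma~\ref{lem:vacant} does not apply near the boundary of $U_n$, so we single out the contours that stay mostly away from it. Given $\varepsilon>0$, call $W$ \emph{good} if at most $\varepsilon|\partial W|$ edges of $\partial W$ have an endpoint outside $U_{n-9}$.

\begin{proposition}\label{prop:sum}
For each $\lambda\ge6.23$ there are $\varepsilon,c,C>0$ such that for all $n$, $v$ and $L$,
\[
\sum_{W\ni v\text{ good},\ t(W)\ge L}\mu_n^e(\cA_W)\le Ce^{-cL}.
\]
\end{proposition}

\begin{proof}
Let $a=1+1.42\lambda^{-3}$ if $\lambda\le6.3506$, and $a=1$ otherwise. Let $W$ be good with $t(W)=t$. At most $2\cdot7^2\cdot4\varepsilon t\le400\varepsilon t$ vertices of $P(W)$ lie outside $U_{n-6}$. By Lemmas~\ref{lem:shift}, \ref{lem:vacant} and \ref{lem:band},
\[
\mu_n^e(\cA_W)\le\lambda^{-t}a^{-m(W)+400\varepsilon t}.
\]
Put $\kappa=3.28$, so that $b^{4\kappa}<6.33$. We sum $a^{-m(W)}$ over the contours $W\ni v$ with $t(W)=t$. By Lemma~\ref{lem:count}(a), those with $m(W)\ge\kappa t$ contribute $O(t^2\,6.3506^ta^{-\kappa t})$. Since $4m(W)$ is an integer and $b^4>a$, Lemma~\ref{lem:count}(b) shows that the others contribute $O(t^3(b^4/a)^{\kappa t})$. Therefore the contours of size $t$ contribute
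\[
O(t^3)\Big(\frac{6.3506\,a^{400\varepsilon}}{\lambda a^{\kappa}}\Big)^{t}
\]
to the sum in the statement. It remains to check that $\lambda a^\kappa>6.3506$ and to take $\varepsilon$ small. For $\lambda>6.3506$ this is clear. The function $\lambda(1+1.42\lambda^{-3})^{3.28}$ is increasing for $\lambda\ge6.23$, and its value at $6.23$ exceeds $6.3507$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:plane}}

Suppose that there is only one Gibbs measure $\mu$. It is translation invariant, and by compactness $\sup_{J}|\mu_{U_n}(A\mid J)-\mu(A)|\to0$ for every local event $A$. Write $A+x$ for the translate of $A$. Conditioning on the configuration outside a large box gives
\begin{equation}\label{eq:mixing}
\lim_{|x|\to\infty}\mu\big(A\cap(A+x)\big)=\mu(A)^2,\qquad
\lim_{n\to\infty}\max_{v\in U_{\lfloor n/2\rfloor}}|\mu_n^e(A+v)-\mu(A)|=0 .
\end{equation}
With the constants of Proposition~\ref{prop:sum}, fix $L$ so that $2(4L+1)^2Ce^{-cL}<1/50$. Call a cluster \emph{large} if its diameter is at least $L$.

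\emph{Step 1: large clusters are likely.} Suppose that no large cluster meets $U_{2L}$. The union of the clusters meeting $U_L$ is a connected subset of $U_{2L-1}$. Adding all odd clusters adjacent to it gives a subset of $U_{3L}$ that satisfies the hypothesis of Lemma~\ref{lem:extract}. So $I\in\cA_W$ for a contour with $U_L\subset W\subset U_{3L}$. This contour has $t(W)\ge L$ and is good for large $n$. By Proposition~\ref{prop:sum}, with $\mu$-probability at least $1/2$ some large cluster meets $U_{2L}$.

Hence one of the local events ``a large even cluster meets $U_{2L}$'' and ``a large odd cluster meets $U_{2L}$'' has probability at least $1/4$. Call it $A$. By \eqref{eq:mixing} we can fix an odd vector $x$ with $\mu(A\cap(A+x))\ge1/20$. Translation by $x$ interchanges even and odd clusters. Let $A_v$ be the event that there are a large even cluster and a large odd cluster, one meeting $v+U_{2L}$ and the other meeting $v+x+U_{2L}$. By \eqref{eq:mixing}, for large $n$,
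\begin{equation}\label{eq:Av}
\mu_n^e(A_v)\ge1/21\quad\text{for all }v\in U_{\lfloor n/2\rfloor}.
\end{equation}

\emph{Step 2: large clusters of opposite type are unlikely.} Under $\mu_n^e$ all odd clusters are finite. Apply Lemma~\ref{lem:extract} to every odd cluster and every component of its complement, and call the resulting sets the contours of $I$. Their boundaries are pairwise disjoint, because an edge determines the cluster and the component.

On $A_v$, one contour $W$ of $I$ contains one of the two large clusters and is disjoint from the other. Thus $t(W)\ge L$, the set $W$ meets $(v+U_{2L})\cup(v+x+U_{2L})$, and $\partial W$ has an edge within distance $\|x\|_\infty+2L$ of $v$. By Proposition~\ref{prop:sum} and the choice of $L$, the probability that there is a good such $W$ is less than $1/50$.

Only $O(n)$ edges meet $U_n$ and have an endpoint outside $U_{n-9}$. By disjointness, the contours of $I$ that are not good have $O(n/\varepsilon)$ boundary edges in total. So for every $I$, only $O(n)$ vertices $v$ lie within distance $\|x\|_\infty+2L$ of these edges. Averaging \eqref{eq:Av} over $v$ gives $1/21\le1/50+O(1/n)$, a contradiction. \qed

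\begin{remark}
The shift operation and Lemma~\ref{lem:count}(a) are taken from \cite{BCGRT,WBK}; the rest of the argument differs from theirs. The idea that a long loop pays for the short loops it displaces was used by Taggi \cite{Tag} to move the critical point of the loop $O(n)$ model past the connective constant. The telescoping products of ratios in Appendix~\ref{app} follow the approach of Weitz \cite{Wei} to the ordinary hard-core model. \hfill$\triangleleft$
\end{remark}

\section{The maximal hard-core model in high dimensions}\label{sec:high}

\subsection{Phase coexistence above activity $2$}

Let $\mu^e$ and $\mu^o$ be weak subsequential limits of $\mu_n^e$ and $\mu_n^o$.

\begin{theorem}\label{thm:above}
There is an absolute constant $C$ such that if $d\ge2$ and $\lambda\ge2^{1+Cd^{-1/2}\log^{3/2}d}$, then for every vertex $v$,
\[
\mu^e(v\in\Phi^o)\le e^{-\sqrt d},\qquad \mu^o(v\in\Phi^e)\le e^{-\sqrt d}.
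\]
In particular $\mu^e\ne\mu^o$.
\end{theorem}

\begin{proof}
Feldheim and Spinka \cite[Theorem 4.1 with $r=1$]{FS} proved that for all $d\ge2$ and $t\ge1$, the number of odd contours with $t(W)=t$ within graph distance $1$ of the origin is at most $\nu^t$. Here $\nu=2^{1+C_1d^{-1/2}\log^{3/2}d}$ and $C_1$ is absolute. By translation, the same bound holds for the contours of either given parity that contain $v$.

Choose $C$ so that $q=\nu/\lambda\le e^{-4/\sqrt d}$. If $v\in\Phi^o$ under $\mu_n^e$, then its cluster is finite, and Lemma~\ref{lem:extract} gives an even contour $W\ni v$ with $I\in\cA_W$. By \eqref{eq:peierls} and \eqref{eq:tlower},
\[
\mu_n^e(v\in\Phi^o)\le\sum_{t\ge2d-1}q^t\le e^{-6\sqrt d}\big(1+\sqrt d/4\big)\le e^{-\sqrt d}.
\]
The bound for $\mu^o$ is symmetric, and $e^{-\sqrt d}<1/2$.
\end{proof}

\subsection{Absence of checkerboard order below activity $2$}

For a Gibbs measure $\mu$, let $\rho_n^e$ and $\rho_n^o$ be the expected fractions of occupied vertices in $\cE\cap U_n$ and $\cO\cap U_n$. For the measure $\mu^e$ of Theorem~\ref{thm:above}, these fractions tend to $1$ and $0$ as $d\to\infty$. Put $\delta=\sqrt{(\log d)/d}$.

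\begin{theorem}\label{thm:below}
There is an absolute constant $C$ with the following property. For each $\lambda<2$ and all sufficiently large $d$, every Gibbs measure satisfies
\[
\limsup_{n\to\infty}\frac{\rho_n^e+\rho_n^o}2\le\frac14+C\sqrt\delta .
\]
If $1<\lambda<2$, then moreover $\limsup_n|\rho_n^e-\frac14|\le C\sqrt\delta$ and $\limsup_n|\rho_n^o-\frac14|\le C\sqrt\delta$.
\end{theorem}

The configurations that compete with the checkerboards come from induced matchings. This mechanism is known from the enumeration of MISs in the hypercube \cite{IK,KP}. The next lemma combines a weighted bipartite form of the Hujter--Tuza bound \cite{HT} with Sapozhenko's container argument \cite{Sap}. Below, $M=|U_n|$, and the terms $o(M)$ refer to $n\to\infty$ with $d$ fixed.

\begin{lemma}\label{lem:container}
Let $\alpha,\beta\ge1$ satisfy $\max(\alpha,\beta)^2\le\alpha+\beta$. Uniformly over the induced subgraphs $G$ of $U_n$,
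\[
\sum_{I\text{ MIS of }G}\alpha^{|I\cap\cE|}\beta^{|I\cap\cO|}\le(\alpha+\beta)^{M/4}e^{C_2\delta M+o(M)},
\]
where $C_2$ is absolute.
\end{lemma}

\begin{proof}
We first show that for any finite induced subgraph $Y$ of $\Z^d$ the corresponding sum is at most $(\alpha+\beta)^{|Y|/2}$. Take a maximum matching of $Y$, with $k$ edges. By K\"onig's theorem there is a vertex cover $T$ consisting of one endpoint of each of these edges. An MIS $I$ of $Y$ is determined by $I\cap T$, since all neighbors of a vertex outside $T$ lie in $T$.

Bound the contribution of a matching edge to the weight of $I$ by the weight of its endpoint in $T$ if that endpoint is occupied, and by the weight of the other endpoint otherwise. Bound the contribution of an unmatched vertex by $\max(\alpha,\beta)$. These bounds are valid because $\alpha,\beta\ge1$. Summing over the subsets of $T$ gives at most
\[
(\alpha+\beta)^k\max(\alpha,\beta)^{|Y|-2k}\le(\alpha+\beta)^{|Y|/2}.
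\]

Now let $\Delta=\lceil\sqrt{d\log d}\,\rceil\le d$ and $M'=|U_{n+1}|=M+o(M)$. In what follows, neighborhoods are taken in $\Z^d$. Given an MIS $I$ of $G$, start from $S=\emptyset$. As long as some vertex of $I$ has at least $\Delta$ neighbors outside $N(S)$, add it to $S$. At the end $|S|\le M'/\Delta$, so there are at most $(e\Delta)^{M'/\Delta}=e^{O(\delta)M'}$ possible sets $S$.

Let $Y(S)$ be the set of vertices of $G$ outside $N(S)$ that have fewer than $\Delta$ neighbors outside $N(S)$. Then $I\subset Y(S)$, so $I$ is an MIS of $Y(S)$. Counting the edges between the disjoint sets $Y(S)$ and $N(S)$ gives
\[
(2d-\Delta)|Y(S)|\le2d\,|N(S)|\le2d\,(M'-|Y(S)|).
\]
Hence $|Y(S)|\le(\frac12+O(\delta))M'$. Apply the first bound to each $Y(S)$ and sum over $S$. The hypothesis implies $\alpha+\beta\le4$, so the error term has the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:below}]
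It suffices to prove the estimates for $\mu_{U_n}(\cdot\mid J)$, uniformly in $J\in\cX$. Suppose first that $1<\lambda<2$.

The set
\[
\{x\in\Z^d:\ x_1+2(x_2+\dots+x_d)\equiv0\text{ or }1\pmod4\}
\]
has density $1/2$, and each of its vertices has exactly one neighbor in it. It thus induces a matching, with $M/4-o(M)$ edges inside $U_{n-2}$. Choose one endpoint of each of these edges, add $J\setminus U_{n-1}$, and extend the result to an MIS of $\Z^d$. No vertex outside $U_n$ is added in the extension, because all such vertices are already dominated. Different choices give different configurations. So the normalizing constant of $\mu_{U_n}(\cdot\mid J)$ is at least $(2\lambda)^{M/4-o(M)}$.

Under $\mu_{U_n}(\cdot\mid J)$, the set $I\cap U_n$ is an MIS of the graph induced by $U_n\setminus N(J\setminus U_n)$. Let $h=\pm\sqrt\delta$. For large $d$, the weights $\alpha=\lambda e^h$ and $\beta=\lambda$ satisfy the hypothesis of Lemma~\ref{lem:container}, since $\lambda>1$ and $\lambda^2<2\lambda$. Jensen's inequality gives
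\[
h\,\mathbb E|I\cap\cE\cap U_n|\le\log\mathbb E\,e^{h|I\cap\cE\cap U_n|}\le\frac M4\log\frac{1+e^h}2+C_2\delta M+o(M).
\]
We have $\log\frac{1+e^h}2\le\frac h2+\frac{h^2}8$ and $|\cE\cap U_n|=M/2+o(M)$. Therefore
\[
h\big(\rho_n^e-\tfrac14\big)\le\frac{h^2}{16}+2C_2\delta+o(1).
\]
The two signs of $h$ give the claim for $\rho_n^e$, and $\rho_n^o$ is treated in the same way.

Finally, for fixed $n$ and $J$ the mean of $|I\cap U_n|$ is nondecreasing in $\lambda$, since its derivative in $\log\lambda$ is a variance. The case $\lambda\le1$ thus follows from the case $\lambda=3/2$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:above} and~\ref{thm:below} identify $2$ as the limiting threshold for checkerboard order. In the plane we have no matching lower bound, and we do not expect $6.23$ to be optimal. Numerical work reported in \cite{BCGRT} suggests that $\mu_{\rm taxi}^4\approx6.134$, so a sharper count of contours should lower the threshold further.

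Theorem~\ref{thm:below} does not assert uniqueness of the Gibbs measure. The matching in its proof has $4d$ images under the symmetries of $\Z^d$. We conjecture that for $1\le\lambda<2$ and large $d$, each of them gives rise to its own Gibbs measure. If so, the measure of maximal entropy on $\cX$ is not unique in high dimensions, in contrast to what is expected in \cite{WBK} for $d=2$. Both questions remain open.

\appendix

\section{Proof of Lemma~\ref{lem:vacant}}\label{app}

Let $u$ have neighbors $w_1,\dots,w_k$ in a finite graph $G$, where $k\ge1$. Put $G_i=G-\{u,w_1,\dots,w_i\}$ and $x_i=Z(G_i)/Z(G_i-N(w_i))$. Apply Lemma~\ref{lem:deletion}(c) with $w=w_k$, and then Lemma~\ref{lem:deletion}(b) to each of $w_1,\dots,w_{k-1}$. This gives
\begin{equation}\label{eq:tree}
R(G,u)\ge1+\frac{Z(G_{k-1})}{Z(G-u)}\ge1+\lambda^{1-k}\prod_{i=1}^{k-1}f(x_i).
\end{equation}
Each $x_i$ is a product of ratios $R\ge1$, obtained by deleting the neighbors of $w_i$ from $G_i$ one at a time in any order. The function $f$ is increasing, with $f(1)=1$. An isolated vertex has $R=\lambda$. So for $k\ge1$,
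\begin{equation}\label{eq:trivial}
R(G,u)\ge1+\lambda^{1-k}\quad\text{whenever $u$ has at most $k$ neighbors.}
\end{equation}

Rotate the lattice by $45^\circ$. We regard the vertices with the parity of $P$ as the \emph{points} of a square grid, and the other vertices as its unit \emph{squares}. A square is adjacent to its four corners. Call a square of an induced subgraph $G$ \emph{complete} if all four of its corners are in $G$. Put
\[
\gamma=f\big((1+\lambda^{-1})(1+\lambda^{-2})^2\big).
\]

\smallskip\noindent\textbf{Claim.} \emph{Let $u$ be a point with $k\in\{2,3\}$ squares in $G$, one of which, $Q$, is complete. If $k=2$, assume that some corner of $Q$ other than $u$ has at most three squares in $G$. Then $R(G,u)\ge1+\gamma\lambda^{1-k}$.}
\smallskip

To prove this, use \eqref{eq:tree}. If $k=2$, take $w_1=Q$. If $k=3$, let $w_1$ be a square of $u$ that shares a side with $Q$, and take $w_2=Q$. In either case, once $Q$ has been deleted, one of its three remaining corners has at most two squares and the other two have at most three. By \eqref{eq:trivial}, the factor corresponding to $Q$ is at least $\gamma$. This proves the claim.

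Order the points row by row from the bottom, and from left to right within a row. Let $u_1<\dots<u_p$ be the points of $P$, and put $H_j=\Lambda_n-\{u_{j+1},\dots,u_p\}$. An MIS of $\Lambda_n$ that avoids $P$ is an MIS of $\Lambda_n-P=H_0$, so
\[
\mu_n^e(I\cap P=\emptyset)\le\frac{Z(H_0)}{Z(H_p)}=\prod_{j=1}^p\frac1{R(H_j,u_j)} .
\]
It remains to show that $R(H_j,u_j)\ge1+1.42\lambda^{-3}$.

Place $u_j$ at $(0,0)$ in the grid of points. Since $u_j\in U_{n-6}$, the graph $H_j$ contains every point of $[-2,2]^2$ that precedes $(0,0)$, and every square with a corner in $[-2,2]^2$. Write $[x,y]$ for the square with lower left corner $(x,y)$. We apply \eqref{eq:tree} with
\[
w_1=[0,-1],\qquad w_2=[-1,0],\qquad w_3=[-1,-1],\qquad w_4=[0,0].
\]
To bound $x_i$, delete corners of $w_i$ in the order shown in the table and apply the claim to each. In the two rows with $k=2$, the corner $(-1,-1)$ of $Q$ has only three squares, because $w_3$ has been deleted. Any further corners of $w_i$ contribute factors that are at least $1$.
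\[
\begin{array}{ccccc}
\toprule
i&\text{corner of }w_i&k&\text{complete square }Q&\text{lower bound on }R\\
\midrule
1&(0,-1)&3&[-1,-2]&1+\gamma\lambda^{-2}\\
 &(1,-1)&3&[1,-2]&1+\gamma\lambda^{-2}\\
2&(-1,0)&3&[-2,-1]&1+\gamma\lambda^{-2}\\
3&(-1,0)&2&[-2,-1]&1+\gamma\lambda^{-1}\\
 &(0,-1)&2&[-1,-2]&1+\gamma\lambda^{-1}\\
 &(-1,-1)&3&[-2,-2]&1+\gamma\lambda^{-2}\\
\bottomrule
\end{array}
\]

For $6.23\le\lambda\le6.3506$ we have $\lambda^{-1}\ge0.1574$ and $\lambda^{-2}\ge0.02479$. For $x\ge1$ the value $f(x)$ is nondecreasing in $\lambda$, so $f(x)\ge5.23x/(x+4.23)$. Hence $\gamma\ge f(1.2154)\ge1.167$, and the table gives
\[
x_1\ge1.0586,\qquad x_2\ge1.0289,\qquad x_3\ge1.4416 .
\]
Therefore
\[
f(x_1)f(x_2)f(x_3)\ge1.046\cdot1.023\cdot1.329>1.42,
\]
and \eqref{eq:tree} with $k=4$ completes the proof. \qed

\end{document}
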